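\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\CNL}{\mathrm{CNL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Fad}{F^{\mathrm{ad}}}
\newcommand{\Fss}{\textup{F-ss}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hT}{\hat{T}}
\newcommand{\fg}{\hat{\mathfrak{g}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
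\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bg}{{\bar{g}}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbb{Z}}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Taylor--Wiles places and the prime-to-$p$ part of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give shorter proofs of the main theorems of Whitmore's Taylor--Wiles method for reductive groups.
The canonical lift of the centralizer of a semisimple Frobenius element, on which the method rests, turns out to be the centralizer of the prime-to-$p$ part of the lifted Frobenius.
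This proves its existence and uniqueness in every characteristic, and reduces the required local-global compatibility to a few lines.

We then let inertia act through a single cocharacter and treat parahoric level as a direct summand of Iwahori level.
This recovers Whitmore's modularity lifting theorem for $\GSp_4$ from the argument of Boxer--Calegari--Gee--Pilloni without a new Satake isomorphism, pseudocharacters, or further geometry of Shimura varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Whi}, Whitmore extended the Taylor--Wiles method to auxiliary places at which Frobenius is semisimple but not regular, and used this to weaken the image hypothesis in the modularity lifting theorem of \cite{BCGP}.
We give a simpler route to these results. No result of \cite{Whi} is used in the proofs.

\subsection{Main ideas and theorems}

Let $\cO$ be the ring of integers of a finite extension of $\mathbb{Q}_p$, with residue field $k$, and let $\CNL_\cO$ be the category of complete Noetherian local $\cO$-algebras with residue field $k$.
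Let $\hG$ be a reductive group scheme over $\cO$, let $F$ be a number field, and let $\brho\colon G_F\to\hG(k)$ be continuous.
The Taylor--Wiles method allows lifts of $\brho$ to ramify at places $v$ where $\brho$ is unramified and $q_v\equiv 1 \bmod p$.
If $\bg=\brho(\mathrm{Frob}_v)$ is regular semisimple, as in \cite{BHKT,BCGP}, inertia then acts through a torus.
For general semisimple $\bg$ a torus has to be prescribed, and Whitmore finds one in the center of a canonical lift of $M_\bg=Z_{\hG_k}(\bg)$.
We prove the existence of this lift \cite[Theorem 1.1]{Whi} by writing it down.

\begin{theorem}\label{thm:intro}
Let $\bg\in\hG(k)$ be semisimple, let $A\in\CNL_\cO$, and let $g\in\hG(A)$ lift $\bg$. Then
\[
s=\lim_{n\to\infty}g^{p^{n!}}
\]
exists, and $M_g=Z_{\hG_A}(s)$ is a smooth closed subgroup scheme of $\hG_A$ which lifts $M_\bg$ and has reductive identity component.
\end{theorem}

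The precise version is Theorem \ref{thm:Mg}. It contains every assertion of \cite[Theorem 2.14]{Whi}, including uniqueness, so our $M_g$ is Whitmore's.
The construction in \cite{Whi} lifts in turn a Lie algebra, a Cartan subalgebra, a maximal torus and a center. It assumes that $p$ is pretty good and that $k$ is large enough. We need none of these steps or assumptions.

For the applications, suppose that $\hG$ is split and not a torus, and that $p$ does not divide the order of its Weyl group $W$.
Write $\fg=\Lie\hG_k$ and $\fg^0=\Lie\hG_k^{\der}$, and let $V$ be the dual of $\fg^0$.
Let $\Fad$ be the extension of $F$ cut out by $V$. The following notions are Whitmore's.

\begin{definition}\label{def:big}
A subgroup $H\subset\hG(k)$ satisfies the spanning condition if
\[
\sum_{h\in H\ \mathrm{semisimple}}\bigl(\Lie Z(M_h)\cap\fg^0\bigr)=\fg^0,
\]
or equivalently if no simple $k[H]$-submodule of $V$ annihilates this sum.
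It is $\hG$-adequate if moreover $H^0(H,V)$, $H^1(H,V)$ and $H^1(H,k)$ vanish.

Put $H_n=\brho(G_{F(\zeta_{p^n})})$. We call $\brho$ reasonable if, for all large $n$, the group $H_n$ satisfies the spanning condition, $H^0(H_n,V)=0$, and either $\zeta_p\notin\Fad$ or $H^1(H_n,V)=0$.
\end{definition}

The next two statements are \cite[Theorems 1.3 and 1.4]{Whi}.

\begin{theorem}\label{thm:adequate}
Let $\hG/\Fpbar$ be $\SO_n$ with $n\geq3$, $\Sp_n$ with $n$ even, or a simply connected exceptional group, embedded in $\GL_n$ by a faithful irreducible representation of least dimension.
Assume $p\geq n+4$ and $p\neq 2n\pm1$. Then every finite subgroup $\Gamma\subset\hG(\Fpbar)$ acting irreducibly on $\Fpbar^n$ is $\hG$-adequate.
\end{theorem}

Let $\nu$ be the similitude character of $\GSp_4$, let $\varepsilon$ be the cyclotomic character, and let $\rec$ be the local Langlands correspondence of \cite{GT1} with $\Qpbar$-coefficients. The remaining terminology is that of \cite{BCGP}.

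\begin{theorem}\label{thm:modularity}
Let $F$ be totally real, let $p\geq3$ split completely in $F$, and let $\rho\colon G_F\to\GSp_4(\Qpbar)$ be continuous. Assume that:
\begin{enumerate}
\item $\nu\circ\rho=\varepsilon^{-1}$;
\item $\brho$ is reasonable and tidy;
\item $\rho$ is $p$-distinguished weight $2$ ordinary at all places above $p$;
\item $\brho\cong\brho_{\pi,p}$ for an ordinary automorphic representation $\pi$ of $\GSp_4(\mathbb{A}_F)$ of parallel weight $2$ and central character $|\cdot|^2$;
\item $\rho$ and $\rho_{\pi,p}$ are pure at all finite places.
\end{enumerate}
Then $\rho\cong\rho_{\pi',p}$ for an ordinary automorphic representation $\pi'$ of the same weight and central character, and $\WD(\rho|_{G_{F_v}})^{\Fss}\cong\rec(\pi'_v\otimes|\nu|^{-3/2})$ for all finite $v$.
\end{theorem}

Our proof follows the plan of \cite{Whi}, with three further changes.
\begin{itemize}
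\item Inertia acts through one cocharacter $\lambda$ of the center of $M_g$. Every auxiliary place then contributes exactly one patching variable.
\item The Hecke operators at parahoric level are restrictions of the usual ones at Iwahori level, by a twisting argument (Lemma \ref{lem:commute}). This replaces the generalized Satake isomorphism and the Bushnell--Kutzko maps of \cite[\S\S5.1--5.2]{Whi}. It also makes the modules to be patched direct summands of modules at Iwahori level, so the extension of group schemes to the boundary in \cite[\S7.2]{Whi} is not needed.
\item The limit $s$ can be computed in $\hG(\Qpbar)$ and ignores the unipotent part of $g$. This replaces the argument with pseudocharacters in \cite[\S6]{Whi}.
\end{itemize}

The element $s$ comes from the classical topological Jordan decomposition; see \cite{Spi}.
Centralizers of finite groups of order prime to $p$ already appear in Galois deformation theory, for example in \cite{BCT}.
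For $\GL_n$, a rank one condition on inertia and the matching parahoric level are due to Thorne \cite{Tho}, and the case of Lemma \ref{lem:commute} without diamond operators is in \cite[\S3]{MT}.
Propositions \ref{prop:primes}, \ref{prop:lower}, \ref{prop:gsp4} and \ref{prop:lg} are modelled on statements of \cite{Whi}, and the first is proved by the standard method.
We know of no earlier simplification of Whitmore's construction; the recent paper \cite{PW} follows the original one.

\begin{remark}
Like the proof in \cite{Whi}, our proof of Theorem \ref{thm:modularity} supplies new Taylor--Wiles systems to the proof of \cite[Theorem 8.4.1]{BCGP}.
It therefore relies on arguments of \cite{BCGP}, and not only on their statements, which carry a stronger standing hypothesis on $\brho$.
These arguments are identified in Section \ref{sec:inputs}; we neither reproduce nor shorten them.
As in both papers, Theorem \ref{thm:modularity} depends on Arthur's multiplicity formula for $\GSp_4$ \cite[\S1.4.1]{BCGP}.
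Sections \ref{sec:Mg}--\ref{sec:lg} are independent of all this.
\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:Mg} proves Theorem \ref{thm:intro}.
Section \ref{sec:def} defines the local deformation problem and finds the auxiliary places.
Section \ref{sec:adequate} proves Theorem \ref{thm:adequate}, which is not used later.
Sections \ref{sec:local} and \ref{sec:lg} treat the automorphic side at one auxiliary place, and Section \ref{sec:mod} deduces Theorem \ref{thm:modularity}.

\section{The canonical lift of a centralizer}\label{sec:Mg}

In this section $p$ is arbitrary and $\hG$ need not be split.
Fix $A\in\CNL_\cO$, a semisimple $\bg\in\hG(k)$ and a lift $g\in\hG(A)$.
Since $k$ is finite, the order $m$ of $\bg$ is prime to $p$.
The group $\hG(A)$ is profinite, and $K=\ker(\hG(A)\to\hG(k))$ is pro-$p$.

\subsection{Lifting $\bg$}

\begin{lemma}\label{lem:s}
The limit $s=s(g)=\lim_n g^{p^{n!}}$ exists. It lifts $\bg$, has order $m$ and commutes with $g$.
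Any two lifts of $\bg$ of order $m$ are conjugate under $K$.
\end{lemma}

\begin{proof}
The closure of $\langle g\rangle$ is procyclic and $g^m\in K$. Hence $g=su$ in this closure, with $s^m=1$ and $u^{p^n}\to1$.
For large $n$ we have $p^{n!}\equiv1\bmod m$, so $g^{p^{n!}}\to s$ and $s$ lifts $\bg$.
Two lifts of order $m$ generate complements to $K$ in the preimage of $\langle\bg\rangle$. These complements are $K$-conjugate by the Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ}, and each contains only one lift of $\bg$.
\end{proof}

\subsection{Lifting $M_\bg$}

We use the following standard facts.
\begin{enumerate}[label=(\alph*)]
\item In a connected reductive group over an algebraically closed field, a semisimple element $x$ lies in a maximal torus $T$. Its centralizer has reductive identity component, and is generated by $T$, the root groups with $\alpha(x)=1$, and representatives of $\Stab_W(x)$ \cite[\S3.5]{Car}.
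\item If the fibres of a smooth affine group scheme have reductive identity components, these form an open and closed reductive subgroup scheme \cite[Proposition 3.1.3]{Con}.
\item The center of a reductive group scheme is of multiplicative type, and subgroups of multiplicative type have smooth closed centralizers \cite[Theorem 3.3.4, Lemma 2.2.4]{Con}.
\item Reduction from $A$ to $k$ is an equivalence between the categories of finite type groups of multiplicative type \cite[X, Corollaire 3.3]{SGA3}. In particular, homomorphisms and subgroups of such groups lift uniquely.
\item A surjective closed immersion of smooth $A$-schemes is an isomorphism, as one checks on fibres.
\end{enumerate}

Write $\fg=\bar L_0\oplus\bar L_1$, where $\bar L_0$ and $\bar L_1$ are the kernel and image of $\Ad(\bg)-1$.

\begin{theorem}\label{thm:Mg}
The closed subgroup scheme $M_g=Z_{\hG_A}(s)$ is smooth, has special fibre $M_\bg$, and has reductive identity component $M_g^\circ$, with $g\in M_g^\circ(A)$. Moreover:
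\begin{enumerate}
\item The decomposition $\bar L_0\oplus\bar L_1$ has a unique $\Ad(g)$-stable lift $\Lie\hG_A=L_0\oplus L_1$, and $\Lie M_g^\circ=L_0$.
\item $M_g^\circ$ is the only smooth closed subgroup scheme of $\hG_A$ with connected fibres which lifts $M_\bg^\circ$ and contains $g$.
\item There is a unique subgroup $Z_g\subset Z(M_g^\circ)$ of multiplicative type lifting $Z(M_\bg)$, and $M_g=Z_{\hG_A}(Z_g)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N$ is any smooth closed subgroup scheme of $\hG_A$ containing $s$, then $Z_N(s)$ is smooth.
Indeed, across a square-zero extension of $A$-algebras, the lifts to $N$ of a point of $Z_N(s)$ form a non-empty affine space under an $A$-module.
Conjugation by $s$ acts affinely on this space, and since $m\in A^\times$ the barycenter of an orbit is a fixed point.

Thus $M_g$ is smooth, and its special fibre is $M_\bg$ because centralizers commute with base change.
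As $m$ is invertible on $\Spec A$, the element $s$ is semisimple in every fibre. So $M_g^\circ$ is closed and reductive by (a) and (b).
Both $g$ and $s$ lie in $M_g(A)$ and reduce to $\bg\in M_\bg^\circ(k)$. Since $A$ is local, they lie in $M_g^\circ(A)$.

(1) The idempotent $e=\frac1m\sum_{i=0}^{m-1}\Ad(s)^i$ commutes with $\Ad(g)$, has image $\Lie M_g$, and lifts the projection onto $\bar L_0$ along $\bar L_1$. This gives existence.
Any $\Ad(g)$-stable lift $L_0\oplus L_1$ is stable under the limit $\Ad(s)$, hence under $e$.
The idempotents $(1-e)|_{L_0}$ and $e|_{L_1}$ reduce to zero, so they vanish. This gives uniqueness.

(2) Let $N$ be such a subgroup. Then $N(A)$ is closed in $\hG(A)$, so it contains $s$.
The smooth group $Z_N(s)$ has the same special fibre as $N$, hence the same relative dimension.
The fibres of $N$ are connected, so $Z_N(s)=N$ by (e).
Therefore $N\subset M_g^\circ$, and the same comparison of dimensions gives $N=M_g^\circ$.

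(3) The group $Z(M_\bg)$ centralizes a maximal torus containing $\bg$. It therefore lies in that torus, and hence in $Z(M_\bg^\circ)$.
Now (c) and (d) give the existence and uniqueness of $Z_g$.
By (d) again, the homomorphism $\mathbb{Z}/m\to Z(M_g^\circ)$ defined by $s$ factors through $Z_g$, since its reduction does. Hence
\[
M_g^\circ\subset Z_{\hG_A}(Z_g)\subset M_g .
\]
By (c) and (e), it remains to see that every geometric point $x$ of $M_g$ centralizes $Z_g$.
After a finite \'etale local extension of $A$, the group $M_g^\circ$ has a split maximal torus $T$. It contains $Z_g$, and is maximal in $\hG_A$ by comparison of ranks over $k$.
Changing $x$ by a point of $M_g^\circ$, we may assume that it normalizes $T$ and so induces an element $w$ of the Weyl group.
The sections $w(s)$ and $s$ of the finite \'etale scheme $T[m]$ agree at one point, so they are equal.
Thus $w$ fixes $\bg$, is represented in $M_\bg(\bar k)$, and acts trivially on $Z(M_\bg)$. By (d) it acts trivially on $Z_g$.
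\end{proof}

\subsection{Functoriality and central cocharacters}

Let $\lambda\colon\Gm\to Z(M_\bg)$ be a cocharacter. By (d) it has a unique lift
\[
\lambda_g\colon\mathbb{G}_{m,A}\to Z_g,
\]
which is centralized by $M_g$ and is a closed immersion if $\lambda$ is.
The objects $M_g$, $Z_g$ and $\lambda_g$ depend on $g$ only through $s(g)$.
The formation of $s(g)$ visibly commutes with conjugation by $K$ and with local homomorphisms $A\to A'$, including those which enlarge the finite residue field.
By uniqueness, so does the formation of $M_g$, $Z_g$ and $\lambda_g$.

\section{Deformation theory}\label{sec:def}

From now on $\hG$ is split and not a torus, and $p\nmid\#W$. In particular $p$ is odd and $\fg=\fg^0\oplus\Lie Z(\hG_k)$.
Fix a split maximal torus $\hT$ of $\hG$. Enlarge $k$ so that every semisimple element of $\brho(G_F)$ is $\hG(k)$-conjugate into $\hT(k)$; this does not affect Definition \ref{def:big}.

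Assume $H^0(G_F,\fg^0)=0$. All lifts will have a fixed projection $\psi$ to $\hG/\hG^{\der}$.
Let $S$ be a finite set of finite places containing those above $p$ and those where $\brho$ or $\psi$ ramifies.
Let $\cS$ be a global deformation problem, given by local deformation problems at the places of $S$.
Write $R_\cS$ for its universal ring, $R^S_\cS$ for the version framed at $S$, and $R^{\mathrm{loc}}$ for the completed tensor product of the rings representing the local problems.

\subsection{Taylor--Wiles places}

Call a cocharacter $\lambda\colon\Gm\to\hG_k^{\der}$ \emph{admissible} for a semisimple $h\in\hG(k)$ if it is a closed immersion and factors through $Z(M_h)$.
Its derivative is a non-zero vector $d\lambda\in\fg^0$ fixed by $h$.

\begin{lemma}\label{lem:span}
For $h\in\hT(k)$, every $z\in\Lie Z(M_h)\cap\fg^0$ is a linear combination of vectors $d\lambda$ with $\lambda$ admissible for $h$.
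\end{lemma}

\begin{proof}
Let $X=X_*(\hT\cap\hG^{\der})$ and $W_h=\Stab_W(h)$.
Then $z\in(X\otimes k)^{W_h}$, which equals $X^{W_h}\otimes k$ because $p\nmid\#W_h$.
The sublattice $X^{W_h}$ is saturated, so the members $\lambda$ of a basis are closed immersions.
If $\alpha(h)=1$ for a root $\alpha$, then the reflection $s_\alpha$ lies in $W_h$, so $\langle\alpha,\lambda\rangle=0$.
By (a), $M_h$ centralizes $\lambda$.
\end{proof}

\begin{definition}
A Taylor--Wiles datum of level $n\geq1$ is a finite set $Q$ of finite places $v\notin S$ with $q_v\equiv1\bmod p^n$ and $\bg_v=\brho(\phi_v)$ semisimple, together with a cocharacter $\lambda_v$ admissible for $\bg_v$ for each $v\in Q$. Here $\phi_v\in G_{F_v}$ is a fixed geometric Frobenius lift.

For $v\in Q$ and $\lambda=\lambda_v$, let $\mathcal{D}_v(A)$ be the set of lifts $\rho\colon G_{F_v}\to\hG(A)$ such that $\rho(I_v)\subset\lambda_g(A^\times)$, where $g=\rho(\phi_v)$.
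\end{definition}

Let $\Delta_v$ be the maximal $p$-power quotient of $k(v)^\times$, and let $\varpi_v$ be the uniformizer corresponding to $\phi_v$.
Let $\delta\colon F_v^\times\to\Delta_v$ be the character which is the projection on units and is trivial on $\varpi_v$.
By class field theory we also view $\delta$ as a character of $G_{F_v}$.

\begin{lemma}\label{lem:Dv}
The functor $\mathcal{D}_v$ is stable under strict equivalence and is represented by a quotient of the universal lifting ring.
Its $A$-points are exactly the lifts
\[
\rho=\rho_0\cdot(\lambda_g\circ\eta\circ\delta),
\]
where $\rho_0$ is an unramified lift, $g=\rho_0(\phi_v)$, and $\eta\colon\Delta_v\to A^\times$ is a character.
The character $\eta$ depends only on the strict equivalence class of $\rho$.
\end{lemma}

\begin{proof}
The closed immersion $\lambda_g$ commutes with base change and conjugation. This gives the first and last claims.
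If $\rho\in\mathcal{D}_v(A)$, then $\rho$ has abelian image, because $g$ centralizes $\lambda_g$.
Inertia therefore acts through a character of $\cO_{F_v}^\times$ with values in the pro-$p$ group $1+\fm_A$, and such a character factors through $\Delta_v$.
Conversely, the displayed formula is a product of commuting homomorphisms, and the second factor has trivial projection to $\hG/\hG^{\der}$ by (d).
\end{proof}

Adding the $\mathcal{D}_v$ to $\cS$ gives a global problem $\cS_Q$. Put $\Delta_Q=\prod_{v\in Q}\Delta_v$.
By the lemma, $R_{\cS_Q}$ is an $\cO[\Delta_Q]$-algebra and
\begin{equation}\label{eq:RQ}
R_{\cS_Q}\otimes_{\cO[\Delta_Q]}\cO=R_\cS .
\end{equation}

Over the dual numbers we have $\lambda_g(1+\epsilon x)=1+\epsilon x\,d\lambda$. So the Selmer condition of $\mathcal{D}_v$ is
\[
\cL_v=H^1_{\mathrm{ur}}(G_{F_v},\fg^0)+H^1(G_{F_v},k)\cdot d\lambda_v,
\]
which has dimension $h^0(G_{F_v},\fg^0)+1$.
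By local duality, $\cL_v^\perp$ consists of the unramified classes $c\in H^1(G_{F_v},V(1))$ with $c(\phi_v)(d\lambda_v)=0$.
The dual Selmer group, with no conditions at $S$, is therefore
\[
H^1_{Q^\perp}=\{c\in H^1(G_{F,S},V(1)) : c(\phi_v)(d\lambda_v)=0\text{ for all }v\in Q\}.
\]

\subsection{Presentations of deformation rings}

\begin{proposition}\label{prop:primes}
Suppose that $\brho$ is reasonable, and let $r\geq h^1(G_{F,S},V(1))$.
For every $n$ there is a Taylor--Wiles datum of level $n$ with $\#Q=r$ and $H^1_{Q^\perp}=0$.
For such a datum, $R^S_{\cS_Q}$ is a quotient of $R^{\mathrm{loc}}[[X_1,\dots,X_d]]$, where
\[
d=r-\sum_{v\mid\infty}h^0(G_{F_v},\fg^0)+(\#S-1)\dim Z(\hG_k).
\]
\end{proposition}

\begin{proof}
We may take $n$ large. Put $F_n=F(\zeta_{p^n})$ and $E=\Fad F_n$.
We claim that $H^1(\Gal(E/F),V(1))=0$.
If $\zeta_p\notin\Fad$, this holds because the central subgroup $\Gal(E/\Fad)$ contains an element acting by a scalar other than $1$.
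Otherwise it follows by inflation--restriction from $H^0(H_n,V)=H^1(H_n,V)=0$.

Let $c$ be a cocycle representing a non-zero class in $H^1(G_{F,S},V(1))$. By the claim, $c(\tau)\neq0$ for some $\tau\in G_E$.
By the spanning condition and Lemma \ref{lem:span}, there are $\sigma_0\in G_{F_n}$ with $\brho(\sigma_0)$ semisimple and $\lambda$ admissible for $\brho(\sigma_0)$ such that $c(\tau)(d\lambda)\neq0$.
Since $c(\tau\sigma_0)=c(\tau)+c(\sigma_0)$, some $\sigma\in\{\sigma_0,\tau\sigma_0\}$ has $c(\sigma)(d\lambda)\neq0$.
The element $\brho(\tau)$ acts trivially on $\fg$, so it is central. Hence $\brho(\sigma)$ is semisimple and $\lambda$ is admissible for it.
Chebotarev's theorem now gives infinitely many pairs $(v,\lambda_v)$ of level $n$ with $c(\phi_v)(d\lambda_v)\neq0$.
So at most $r$ places suffice to make $H^1_{Q^\perp}$ vanish. Any admissible pair $(\brho(\sigma_0),\lambda)$ supplies further places to reach $\#Q=r$.

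The relative tangent space of $R^S_{\cS_Q}$ over $R^{\mathrm{loc}}$ consists of the cocycles satisfying $\cL_v$ at $Q$, together with an element of $\fg$ trivializing the cocycle at each $v\in S$, modulo a free action of $\fg$.
Its dimension is
\[
h^1_\cL+\sum_{v\in S}h^0(G_{F_v},\fg)-h^0(G_F,\fg),
\]
where $h^1_\cL$ is the dimension of the Selmer group with conditions $0$ at $S$ and $\cL_v$ at $Q$.
As $H^1_{Q^\perp}$, $H^0(G_F,\fg^0)$ and $H^0(G_F,V(1))$ vanish, the Greenberg--Wiles formula \cite[Theorem 2.19]{DDT} gives
\[
h^1_\cL=r-\sum_{v\in S}h^0(G_{F_v},\fg^0)-\sum_{v\mid\infty}h^0(G_{F_v},\fg^0).
\]
The dimension is therefore $d$.
\end{proof}

\section{Irreducibility and adequacy}\label{sec:adequate}

As in \cite{Whi}, we reduce to $\GL_n$ by an equivariant projection. Projecting the group elements themselves avoids any computation of centralizers.

\begin{proof}[Proof of Theorem \ref{thm:adequate}]
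By \cite[Corollary 1.5]{GHT}, we have $H^1(\Gamma,\mathfrak{gl}_n)=0$, and the semisimple elements of $\Gamma$ span $\mathfrak{gl}_n$.
(The exception there requires $(p\pm1)/2$ to divide $n$. Since $n\leq p-4$, this would force $p=2n\mp1$.)

The trace form is non-degenerate on $\fg$.
In the classical cases this is because $\fg$ is the $(-1)$-eigenspace of the adjoint involution, which is an isometry.
For $G_2,F_4,E_6,E_7,E_8$ we have $p\geq11$, so $\fg$ is a simple $\hG$-module. The form is non-zero on it, since for a long root $\alpha$ the weights of the representation give $\operatorname{tr}((d\alpha^\vee)^2)=4,12,12,24,120$ respectively.

Hence $\fg\cong V$, and there is a $\hG$-equivariant projection $\mathrm{pr}\colon\mathfrak{gl}_n\to\fg$.
Both $\fg$ and the scalars are direct summands of $\mathfrak{gl}_n$, so their first cohomology vanishes.
By Schur's lemma $\fg^\Gamma$ consists of scalars of trace zero, so it vanishes too.
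Finally, if $\gamma\in\Gamma$ is semisimple, then $M_\gamma$ fixes $\gamma\in\mathfrak{gl}_n$, and so
\[
\mathrm{pr}(\gamma)\in\fg^{M_\gamma}=\Lie Z_{\hG}(M_\gamma)=\Lie Z(M_\gamma).
\]
These elements span $\fg$.
\end{proof}

\section{Local computations}\label{sec:local}

Fix a place $v$ of a Taylor--Wiles datum, and write $\bg,\lambda,\Delta$ for $\bg_v,\lambda_v,\Delta_v$.
Let $G$ be the split group over $\cO_{F_v}$ dual to $\hG$, with Borel subgroup $B=TU$.
Conjugating $\brho|_{G_{F_v}}$, we may assume that $\bg\in\hT(k)$ and that $\lambda\in X_*(\hT)=X^*(T)$ is dominant.
The stabilizer of $\lambda$ in $W$ is then the Weyl group $W_L$ of a standard parabolic subgroup $P=LN$, and $\lambda$ extends to a character of $P$.
We have $L\neq G$, since $\lambda$ is a non-trivial cocharacter of $\hG^{\der}$. Since $M_\bg$ centralizes $\lambda$,
\begin{equation}\label{eq:stab}
\Stab_W(\bg)\subset W_L .
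\end{equation}
Fix $q_v^{1/2}\in\cO$, and write $i$ and $r$ for normalized induction and Jacquet functors.

\subsection{Hecke operators}

Let $\Iw_1\subset\Iw\subset\fp$ be the preimages in $G(\cO_{F_v})$ of the $k(v)$-points of $U\subset B\subset P$. Put
\[
\fp_1=\ker\bigl(\fp\to P(k(v))\xrightarrow{\lambda}k(v)^\times\to\Delta\bigr),\qquad J=\Iw\cap\fp_1 .
\]
As $\lambda$ is primitive, $\Iw/J=\fp/\fp_1=\Delta$. Hence $\fp_1/J\to\fp/\Iw$ is a bijection of sets whose order is $\#W_L$ modulo $p$.
For a smooth $\cO[G(F_v)]$-module $\Pi$, averaging over $\fp_1/J$ therefore defines a projector $e$ of $\Pi^J$ onto $\Pi^{\fp_1}$.

For dominant $\mu\in X_*(T)$ and $a=\mu(\varpi_v)$, put
\begin{equation}\label{eq:theta}
\theta_\mu x=\delta_B(a)^{1/2}\sum_{u\in U(\cO_{F_v})/aU(\cO_{F_v})a^{-1}}uax\qquad(x\in\Pi^{\Iw_1}),
\end{equation}
where $\delta_B$ is the modulus character.
By the Iwahori decomposition, this is the normalized double coset operator of $a$ at each of the levels $\Iw_1$, $J$ and $\Iw$.
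It is multiplicative in $\mu$, commutes with $T(\cO_{F_v})$, and is invertible \cite[Corollary 1]{Vig}.
We obtain an action $\theta$ of $\cO[X_*(T)]=\cO[\hT]$ on $\Pi^J$.
Both $\theta$ and $e$ commute with $\Delta$. On $\Pi^{\Iw}$ they restrict to Bernstein's operators and to the projector onto $\Pi^\fp$.

Let $\cB=\cO[\hT]^{W_L}$. Evaluation at $\bg$ defines maximal ideals $\fn\subset\cB$ and $\fq\subset\cO[\hT]^W$.
Recall that $\cO[\hT]^W$ is central in the Iwahori--Hecke algebra, and that it acts on spherical vectors through the Satake isomorphism \cite[\S\S2.3, 4.6]{HKP}. The same holds for $L$ and $\cB$.

\begin{lemma}\label{lem:commute}
The action of $\cB$ on $\Pi^J$ commutes with $e$, so $\cB[\Delta]$ acts on $\Pi^{\fp_1}$.
If $\Pi$ has $\Qpbar$-coefficients, then $\Pi^{\fp_1}\to r_N(\Pi)^{\fp_1\cap L}$ is injective and $\cB[\Delta]$-linear, where the action on the target is given by the same construction for $L$.
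\end{lemma}

\begin{proof}
An identity between Hecke operators can be tested on the torsion-free module $\cO[G(F_v)/J]$. So we may use $\Qpbar$-coefficients throughout.

The map $\Pi^J\to r_N(\Pi)^{J\cap L}$ is injective.
Indeed, a vector in its kernel is killed by averaging over some compact open subgroup of $U(F_v)$. By \eqref{eq:theta} it is killed by the invertible operator $\theta_\mu$ for $\mu$ sufficiently dominant.
Writing $U=(U\cap L)N$ in \eqref{eq:theta} shows that the map intertwines the actions $\theta$ for $G$ and for $L$.
It also intertwines the two projectors $e$, because $\fp_1/J$ has representatives in $L$.

It thus suffices to prove the commutation for a smooth representation $\sigma$ of $L(F_v)$, on the subspace of $\sigma^{J\cap L}$ where $\Delta$ acts by a given character $\eta$.
The character $\eta_L=\eta\circ\delta\circ\lambda$ of $L(F_v)$ is trivial on $\fp_1\cap L$, on unipotent elements and on every $\mu(\varpi_v)$.
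So this subspace is $(\sigma\otimes\eta_L^{-1})^{\Iw\cap L}$, with the same operators $\theta$ and $e$. There $\cB$ is central.
\end{proof}

\subsection{Parahoric invariants}

\begin{proposition}\label{prop:lower}
Let $Y$ be a module over the Iwahori--Hecke algebra of $G(F_v)$ which is a finite-dimensional $k$-vector space, and let $e_G$ be the idempotent attached to $G(\cO_{F_v})$.
Then $e_G\colon(eY)_\fn\to(e_GY)_\fq$ is an isomorphism.
\end{proposition}

\begin{proof}
As $q_v=1$ in $k$, Bernstein's presentation \cite{HKP} identifies the Hecke algebra over $k$ with $k[X_*(T)\rtimes W]$. The idempotents $e$ and $e_G$ become the averages over $W_L$ and $W$.
Let $Y_t$ be the generalized eigenspace of $k[\hT]$ at a point $t$.
Then $Y_\fn=\bigoplus_{t\in W_L\bg}Y_t$ and $Y_\fq=\bigoplus_{t\in W\bg}Y_t$.
By \eqref{eq:stab}, $Y_\fq=\bigoplus_{w\in W/W_L}wY_\fn$ is induced from $Y_\fn$.
So averaging maps $(Y_\fn)^{W_L}$ isomorphically onto $(Y_\fq)^W$.
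\end{proof}

\subsection{The case $G=\GSp_4$}

For a smooth character $\chi$ of $T(F_v)$, let $\chi^\vee\colon W_{F_v}\to\hT(\Qpbar)$ be its parameter.
Call a pair of roots $\pm\alpha$ of $G$ \emph{critical} if $\chi\circ\alpha^\vee=|\cdot|^{\pm1}$.
We need two entries of the classification of Sally--Tadi\'c \cite{ST}; see \cite[Tables A.1, A.7]{RS} and \cite[\S13]{GT2}.
\begin{itemize}
\item If no pair is critical, $i_B^G\chi$ is irreducible (type I).
\item Suppose that exactly one pair is critical, and that it is the set of roots of $L$. Then the constituents of $i_{B\cap L}^L\chi$ are a character $\sigma$ and a twist of the Steinberg representation, and $i_P^G\sigma$ is irreducible (type IIb or IIIb).
\end{itemize}
These irreducible representations of $G(F_v)$ have parameter $(\chi^\vee,0)$, with zero monodromy.

\begin{proposition}\label{prop:gsp4}
Let $\pi$ be an irreducible smooth $\Qpbar$-representation of $\GSp_4(F_v)$.
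Suppose that $\pi^{\fp_1}$ contains a non-zero vector on which $\Delta$ acts by a character $\eta$, and $\cB$ acts by a $\Zpbar$-valued character lifting evaluation at $\bg$.
Then $\rec(\pi)=(\chi^\vee,0)$, where $\chi^\vee(\phi_v)\in\hT(\Zpbar)$ lifts $\bg$ and $\chi^\vee=\lambda\circ\eta\circ\delta$ on $I_v$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:commute}, the same eigenvalues occur in $\sigma^{\fp_1\cap L}$ for some irreducible subquotient $\sigma$ of $r_N(\pi)$.
Then $\sigma\otimes\eta_L^{-1}$ is spherical, and $\cB$ acts by evaluation at its Satake parameter $t\in\hT(\Qpbar)$.
Since $\cO[\hT]$ is integral over $\cB$, the point $t$ is integral. After conjugation by $W_L$ it lifts $\bg$.
Let $\chi$ be the product of $\eta_L|_{T(F_v)}$ and the unramified character attached to $t$.
Then $\chi^\vee$ has the stated form, $\sigma$ is a constituent of $i_{B\cap L}^L\chi$, and hence $\pi$ is a constituent of $i_B^G\chi$.

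If $\pm\alpha$ is critical, then $\alpha^\vee(\bg)=q_v^{\pm1}=1$ in $k$. So $s_\alpha$ fixes $\bg$, and $\alpha$ is a root of $L$ by \eqref{eq:stab}.
As $L$ has at most one pair of roots, we are in one of the two cases above. In the first we are done.

In the second, $\sigma$ is the one-dimensional constituent, since it has a spherical twist.
By the geometric lemma \cite[2.12]{BZ}, $r_N(i_B^G\chi)$ has a filtration with graded pieces $i_{B\cap L}^L(w\chi)$ for $w\in W_L\backslash W$.
For $w\notin W_L$, the character $w\chi$ is not $W_L$-conjugate to $\chi$, by \eqref{eq:stab}.
Hence $\sigma$ occurs exactly once in $r_N(i_B^G\chi)$.
It occurs in $r_N(\pi)$, and in $r_N(i_P^G\sigma)$ by Frobenius reciprocity. As $r_N$ is exact, $\pi\cong i_P^G\sigma$.
\end{proof}

\section{Local-global compatibility}\label{sec:lg}

Keep the notation of Section \ref{sec:local}, with $\hG$ again general.
Let $A$ be the ring of integers of a finite extension of $\cO[1/p]$, and let $\rho\colon G_{F_v}\to\hG(A)$ be a lift of $\brho|_{G_{F_v}}$.

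\begin{proposition}\label{prop:lg}
Suppose that $\WD(\rho)^{\Fss}$ is $\hG(\Qpbar)$-conjugate to $(\chi^\vee,0)$, where $t=\chi^\vee(\phi_v)\in\hT(\Zpbar)$ lifts $\bg$ and $\chi^\vee=\lambda\circ\eta\circ\delta$ on $I_v$.
Then $\rho=\lambda_g\circ\eta\circ\delta$ on $I_v$, where $g=\rho(\phi_v)$. That is, $\rho$ satisfies $\mathcal{D}_v$, with character $\eta$.
\end{proposition}

\begin{proof}
Enlarge $A$ so that $t$ and $\eta$ are defined over it.
Let $g=g_{ss}g_u$ be the Jordan decomposition in $\hG(\Qpbar)$.
By hypothesis there is $h\in\hG(\Qpbar)$ with $g_{ss}=hth^{-1}$ and $\rho=h\chi^\vee h^{-1}$ on $I_v$. We must show that $h\lambda h^{-1}=\lambda_g$.

The cocharacter $\lambda_t$ is centralized by $\hT\subset M_t$. So it takes values in $\hT$, and $\lambda_t=\lambda$ by (d).
By Lemma \ref{lem:s}, $s(g)=\gamma s(t)\gamma^{-1}$ for some $\gamma\in\hG(A)$ reducing to $1$, and then $\lambda_g=\gamma\lambda\gamma^{-1}$.
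On the other hand $g_u^{p^{n!}}\to1$, so $s(g)=hs(t)h^{-1}$.
Thus $\gamma^{-1}h$ lies in $M_t(\Qpbar)$ and centralizes $\lambda$, as required.
\end{proof}

\section{Modularity lifting}\label{sec:mod}

\subsection{Setup and notation}\label{sec:inputs}

Let $F$ and $p$ be as in Theorem \ref{thm:modularity}, and let $\brho\colon G_F\to\GSp_4(k)$ be reasonable, with similitude character $\bar\varepsilon^{-1}$.
We first check two properties which $\brho$ shares with the vast representations of \cite{BCGP}.

\begin{lemma}\label{lem:irred}
The representation $\brho$ is absolutely irreducible on $k^4$. It remains reasonable over every finite extension of $F$ linearly disjoint from a certain fixed finite extension.
\end{lemma}

\begin{proof}
Let $h\in H_n\subset\Sp_4(k)$ be semisimple. The group $M_h$ acts irreducibly on each eigenspace of $h$, since it induces at least the full linear or symplectic group there.
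So an element of $\Lie Z(M_h)$ is scalar on each eigenspace, and is a polynomial in $h$.
By the spanning condition the linear span of $H_n$ contains $\mathfrak{sp}_4$, which acts absolutely irreducibly.

Being reasonable depends only on the image of $(\brho,\varepsilon)$.
This group has an open subgroup isomorphic to $\mathbb{Z}_p$, so its Frattini quotient is finite.
The image does not change over an extension linearly disjoint from the field cut out by that quotient.
\end{proof}

We now work in the setting of \cite[\S\S7.7--7.8]{BCGP}, assuming Hypothesis 7.8.1 there with `reasonable' in place of `vast'.
This provides a set of places $S$ and a neat tame level $K^p$.
One also chooses a set $I$ of places above $p$, ordinary eigenvalues at $p$, and residually trivial characters for Ihara avoidance.
These choices give a weight algebra $\Lambda$ and a deformation problem $\cS$.
At each tame level $K$ there is a perfect complex $M^\bullet_K$ of $\Lambda$-modules with an action of Hecke operators \cite[Theorem 4.6.1, \S3.9]{BCGP}.

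Let $\fm$ be the maximal ideal of the Hecke algebra determined by $\brho$ and these choices. Let $\fm^Q$ be its analogue omitting the operators at a finite set $Q$ of places $v\notin S$ with $q_v\equiv1\bmod p$.
If $K$ differs from $K^p$ only at $Q$, let $M(K)$ be obtained from $\RHom^0_\Lambda(M^\bullet_K,\Lambda)$ by localizing at $\fm^Q$ and taking coinvariants for the chosen characters and for the central character $|\cdot|^2$.
Write $M_\emptyset$ for this module when $Q$ is empty.
Write $\Iw(Q)$ and $\Iw_1(Q)$ for the levels with components $\Iw$ and $\Iw_1$ at $Q$.
At $v\in Q$ we twist the action of $G(F_v)$ by $|\nu|^{-3/2}$.

We take the following from \cite{BCGP}.
In that paper the modules are also localized at $Q$, using distinct Frobenius eigenvalues. The arguments cited in (A) and (B) make no use of those eigenvalues, and need only absolute irreducibility from the image hypothesis.

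\begin{enumerate}[label=(\Alph*)]
\item (Proposition 7.8.10, and the proofs of Propositions 7.8.11 and 7.9.8.)
The map of toroidal compactifications from level $\Iw_1(Q)$ to level $\Iw(Q)$ is finite \'etale.
Let $\Delta$ be a $p$-group quotient of $\prod_{v\in Q}T(k(v))$ in which the center has trivial image, and let $J$ be the corresponding intermediate level.
Then $M^\bullet_J$ is perfect over $\Lambda[\Delta]$ of amplitude $[0,\#I]$, and $M(J)_\Delta=M(\Iw(Q))$.
Consequently, a summand of $M(J)$ cut out by Hecke operators commuting with $\Delta$ is finite free over $\Lambda[\Delta]$ if $I=\emptyset$.
If $\#I=1$, it is balanced (it has a square presentation) provided that the corresponding summand of $(M^\bullet_{\Iw(Q)})_{\fm^Q}$ has Euler characteristic zero.
For $\#I=1$ the complex $(M^\bullet_{K^p})_\fm$ has Euler characteristic zero.

\item (Theorem 7.9.4 and its proof.)
If $I=\emptyset$, then $M(J)$ embeds Hecke-equivariantly in a product of duals of spaces of classical forms, belonging to cuspidal representations $\pi$ of weights $k_v\geq l_v\geq4$.
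The Hecke algebra of $M(J)$ away from $Q$ carries a lift of $\brho$ which is unramified outside $S\cup Q$, satisfies the conditions of $\cS$ at $S$, and specializes to each $\rho_{\pi,p}$.
For general $I$, the module and its Hecke algebra are quotients of those for $I=\emptyset$, compatibly with the operators away from $p$, and the resulting lift again satisfies the conditions of $\cS$ at $S$.

\item (Theorem 2.7.2.)
For such $\pi$ with $\rho_{\pi,p}$ irreducible, and $v\nmid p$, we have $\WD(\rho_{\pi,p}|_{G_{F_v}})^{\Fss}\cong\rec(\pi_v\otimes|\nu|^{-3/2})$.

\item (Sections 7.10--7.13 and 8.)
The proof of Theorem 8.4.1 reduces to the present setting by a solvable base change, which can be chosen linearly disjoint from any given finite extension.
It then derives the conclusion of Theorem \ref{thm:modularity} by patching systems with the properties listed in Proposition \ref{prop:system} below.
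Apart from the construction of these systems, vastness enters only through absolute irreducibility.
\end{enumerate}

\subsection{Taylor--Wiles systems}

Put $r=2h^1(G_{F,S},V(1))$ and $d=r-4[F:\mathbb{Q}]+\#S-1$.
The factor $2$ makes the number of patching variables agree with \cite[\S7.11]{BCGP}, where each place contributes two.

\begin{proposition}\label{prop:system}
For every $n$ there is a Taylor--Wiles datum $Q$, depending only on $\brho$, $S$ and $n$, together with an $R_{\cS_Q}$-module $M_Q$ for each set of choices with $\#I\leq1$, such that:
\begin{enumerate}
\item $\Delta_Q$ is a product of $r$ cyclic $p$-groups of order at least $p^n$, and $R_{\cS_Q}\otimes_{\cO[\Delta_Q]}\cO=R_\cS$;
\item $R^S_{\cS_Q}$ is a quotient of $R^{\mathrm{loc}}[[X_1,\dots,X_d]]$;
\item $(M_Q)_{\Delta_Q}\cong M_\emptyset$ as $R_\cS$-modules;
\item over $\Lambda[\Delta_Q]$, the module $M_Q$ is finite free if $I=\emptyset$ and balanced if $\#I=1$.
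\end{enumerate}
Modulo the maximal ideal of $\cO$, these data do not depend on the Ihara avoidance characters.
\end{proposition}

\begin{proof}
Take $Q$ from Proposition \ref{prop:primes}.
Each complex conjugation has similitude $-1$, so $h^0(G_{F_v},\mathfrak{sp}_4)=4$ for $v\mid\infty$. With \eqref{eq:RQ}, this gives (1) and (2).

Each $\lambda_v$ is a cocharacter of $\Sp_4$, so as a character of $T$ it is trivial on the center.
Hence (A) and (B) apply to $\Delta_Q$ and to the level $J$ whose components at $Q$ are those of Section \ref{sec:local}.
By Lemma \ref{lem:commute}, the projectors $e_v$ and the algebras $\cB_v[\Delta_v]$ all commute. We may therefore define
\[
M_Q=\Bigl(\prod_{v\in Q}e_v\cdot M(J)\Bigr)_{(\fn_v)_{v\in Q}} .
\]
This is a direct summand of $M(J)$, because $M(J)$ is finite over the complete local ring $\Lambda$.
The same operations define summands of the complexes at levels $J$ and $\Iw(Q)$. Let $C$ be the summand of $(M^\bullet_{\Iw(Q)})_{\fm^Q}$ so obtained.

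The index of $\Iw(Q)$ in $K^p$ is prime to $p$, so $M^\bullet_{K^p}$ is the summand of $M^\bullet_{\Iw(Q)}$ cut out by the idempotents $e_G$ at $Q$.
Localizing it at $\fm^Q$ and at the ideals $\fq_v$ amounts to localizing at $\fm$.
Apply Proposition \ref{prop:lower}, one place at a time, to the cohomology groups of $M^\bullet_{\Iw(Q)}\otimes^{\mathbf{L}}_\Lambda k$.
It shows that $C\to(M^\bullet_{K^p})_\fm$ is a quasi-isomorphism after derived reduction to $k$, and hence is a quasi-isomorphism by Nakayama's lemma.
In particular $C$ has Euler characteristic zero if $\#I=1$.
By (A), we obtain (4) and a Hecke-equivariant isomorphism $(M_Q)_{\Delta_Q}\cong M_\emptyset$, with $\Delta_Q$ acting by diamond operators.

It remains to show that the lift in (B) makes $M_Q$ an $R_{\cS_Q}$-module, and that the resulting action of $\Delta_Q$ is the diamond action.
Both statements pass to quotients, so we may take $I=\emptyset$.
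Let $\pi$ be a representation in (B) which contributes to $M_Q$, let $v\in Q$, and let $\eta$ be a character of $\Delta_v$ occurring in its contribution.
Then $\pi_v\otimes|\nu|^{-3/2}$ satisfies the hypothesis of Proposition \ref{prop:gsp4}.
By Lemma \ref{lem:irred}, (C) and Proposition \ref{prop:lg}, the representation $\rho_{\pi,p}|_{G_{F_v}}$ satisfies $\mathcal{D}_v$ with character $\eta$.
In particular only one $\eta$ occurs, and the two actions of $\Delta_v$ agree on the contribution of $\pi$.
The Hecke algebra of $M_Q$ away from $Q$ embeds in the product of copies of $\Zpbar$ indexed by these $\pi$.
Since $\mathcal{D}_v$ is a closed condition (Lemma \ref{lem:Dv}), it holds over this Hecke algebra, and the two actions agree on $M_Q$.

The last assertion holds because nothing done at $Q$ involves the Ihara avoidance characters.
\end{proof}

\subsection{Proof of Theorem \ref{thm:modularity}}

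By Lemma \ref{lem:irred}, $\brho$ is absolutely irreducible, and the base change in (D) can be chosen so that it stays reasonable.
Proposition \ref{prop:system} then supplies the systems to be patched, and the theorem follows from (D). \qed

\end{document}
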